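\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mc}{\mathcal{M}^{c}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Kappa Ring of Unpointed Curves of Compact Type]
{Unpointed Curves of Compact Type, Kappa Relations and Faber's Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandharipande proved that the kappa ring of the moduli space $\Mc_{g,n}$ of
curves of compact type is isomorphic to that of $\Mbar_{0,2g+n}$ when $n>0$.
We determine exactly when this holds in the remaining case $n=0$: there are
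additional relations of degree $d$ in the Chow ring of $\Mc_g$ if and only if
$g+\lfloor g/3\rfloor\le d\le 2g-4$. They come from a kappa polynomial of
degree $g-1$ that vanishes on the boundary, and therefore carries relations
on $\M_g$ to relations on $\Mc_g$. The construction gives all relations
wherever Faber's pairing on $\M_g$ is nondegenerate. In particular, it
determines the whole kappa ring for $g\le 23$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{P}, Pandharipande found a remarkably simple description of the
subring $\kappa^*(\Mc_{g,n})$ generated by the kappa classes in the rational
Chow ring of the moduli space of curves of compact type. Every relation among
the kappa classes of $\Mbar_{0,2g+n}$ also holds on $\Mc_{g,n}$, and as soon
as there is one marked point there are no others. For unpointed curves his
theorem provides only a surjection
\begin{equation*}
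 \iota_g:\kappa^*(\Mbar_{0,2g})\longrightarrow\kappa^*(\Mc_g),
 \qquad g\ge2.
\end{equation*}
It is bijective in degrees up to $g-2$, while for $g=5$ an additional
relation appears in degree $6$ \cite{P}. The problem of describing the kernel
was left open. We show that the missing ingredient is the tautological ring
$R^*(\M_g)$ of the moduli space of \emph{smooth} curves, and we find, for
every genus, the precise degrees in which the kernel is nonzero.

The ring $R^*(\M_g)$ is generated by kappa classes and has been studied
intensively since the work of Faber \cite{F1}. It carries the pairing
\begin{equation}\label{eqn:FaberPairing}
 R^r(\M_g)\times R^{g-2-r}(\M_g)\longrightarrow\QQ,\qquad
 (P,P')\longmapsto\int_{\Mbar_g}PP'\lambda_g\lambda_{g-1}.
\end{equation}
For $g\le23$, Faber's computations show that this pairing is perfect and that
the Faber--Zagier relations, proved in \cite{PP}, are complete; see
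\cite{F2,PP}. Pixton \cite{Pi} has recently shown that the pairing is not
perfect for $g=25$.

The first sign of a link between the two rings is due to Janda and Pixton
\cite{JP}. They computed the rank of the $\lambda_g$ pairing between
$\kappa^d(\Mc_g)$ and all tautological classes. It is the sum of a partition
count and the rank of \eqref{eqn:FaberPairing} in degree $r=d-g+1$. Their
argument is combinatorial. It bounds $\dim\kappa^d(\Mc_g)$ from below, but it
does not produce relations in the Chow ring, nor a map from one ring to the
other. We construct such a map, and the relations follow from it.

To state the results, define kappa polynomials $Q_d$ of degree $d$ by
\begin{equation}\label{eqn:Q}
 \sum_{d\ge0}Q_d=\exp\Bigl(\sum_{i\ge1}q_i\kappa_i\Bigr),\qquad
 \exp\Bigl(-\sum_{i\ge1}q_iz^i\Bigr)
 =\sum_{i\ge0}(-1)^i\frac{(2i)!}{i!}z^i.
\end{equation}
Thus $Q_1=2\kappa_1$ and $Q_2=2\kappa_1^2-10\kappa_2$. Let $p(n,k)$ be the
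number of partitions of $n$ into exactly $k$ parts.

\begin{theorem}\label{thm:IntroStructure}
Let $g\ge2$.
\begin{enumerate}
\item Extending a class from $\M_g$ to $\Mc_g$ in any way, and multiplying it
by $Q_{g-1}$, gives a well defined map
\begin{equation*}
 \mu:R^r(\M_g)\longrightarrow\kappa^{r+g-1}(\Mc_g).
\end{equation*}
\item The kernel of $\iota_g$ consists of the products $Q_{g-1}P$, where $P$
is a kappa polynomial with $\mu(P)=0$. Moreover,
\begin{multline*}
 \dim\kappa^d(\Mc_g)=p(2g-2,\,2g-2-d)-p(g-1,\,2g-2-d)\\
 +\dim\mu\bigl(R^{d-g+1}(\M_g)\bigr).
\end{multline*}
\item There is a constant $C_g\ne0$ such that every kappa polynomial $P$
satisfies
\begin{equation*}
 \int_{\Mbar_g}P\,Q_{g-1}\lambda_g
 =C_g\int_{\Mbar_g}P\,\lambda_g\lambda_{g-1}.
\end{equation*}
Hence the kernel of $\mu$ is contained in the kernel of
\eqref{eqn:FaberPairing}.
\end{enumerate}
In particular, for $g\le23$ the ideal of kappa relations on $\Mc_g$ is
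generated by the relations of $\Mbar_{0,2g}$ and the products of $Q_{g-1}$
with the Faber--Zagier relations.
\end{theorem}

For example, the relation $5\kappa_1^2=72\kappa_2$ on $\M_5$ turns into
\begin{equation*}
 (\kappa_1^4-30\kappa_1^2\kappa_2+75\kappa_2^2+296\kappa_1\kappa_3
 -2118\kappa_4)(5\kappa_1^2-72\kappa_2)=0
\end{equation*}
on $\Mc_5$, and the left side spans the kernel of $\iota_5$. Our second
result holds in every genus, with no assumption on $R^*(\M_g)$.

\begin{theorem}\label{thm:IntroRange}
Let $g\ge2$. The map $\iota_g$ fails to be an isomorphism in degree $d$ if
and only if
\begin{equation*}
 g+\lfloor g/3\rfloor\le d\le 2g-4.
\end{equation*}
\end{theorem}

Both theorems rest on one observation. The kappa classes act as vector fields
on a space of power series $u(x)$, whose coefficients are genus zero
intersection numbers. These vector fields are polynomial, so they still make
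sense when the linear term of $u(x)$ vanishes, and they preserve the subspace
of even series. The boundary strata of $\Mc_g$ do not see this subspace, and
the action on it is the one that governs Faber's intersection numbers.

Polynomials of the shape \eqref{eqn:Q}, built from other series, were used by
Kazarian and Norbury \cite{KN} to formulate relations on $\Mbar_{g,n}$. We
also note that the number $p(g-1,g-1-r)$ subtracted in
Theorem~\ref{thm:IntroStructure} is the upper bound for the tautological
Betti numbers of $\M_g$ found in \cite{PPZ}.

For $g\ge24$ our description of $\kappa^*(\Mc_g)$ is not complete. In the
range of Theorem~\ref{thm:IntroRange}, the last term of the dimension formula
lies between the rank of \eqref{eqn:FaberPairing} and
$\dim R^{d-g+1}(\M_g)$, and we do not compute it when these two numbers
differ. This suggests the following questions.
\begin{enumerate}
\item Is $\mu$ injective in every genus?
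\item Is $Q_{g-1}=C_g\lambda_{g-1}$ in the Chow ring of $\Mc_g$?
\end{enumerate}

In Section~\ref{sect:Review} we recall the intersection numbers that we need
and restate Pandharipande's theorem in terms of power series.
Section~\ref{sect:Structure} contains the proof of
Theorem~\ref{thm:IntroStructure}, and Section~\ref{sect:Range} that of
Theorem~\ref{thm:IntroRange}.

\section{Pandharipande's Relations}\label{sect:Review}

\subsection{Notations}

We work over $\mathbb{C}$, with rational Chow groups. A stable curve is of
compact type if its dual graph is a tree, so $\Mc_{0,n}=\Mbar_{0,n}$. We use
the kappa classes $\kappa_i=\pi_*(\psi_{n+1}^{i+1})$ of \cite{AC}. Under the
gluing map of a boundary stratum, $\kappa_i$ pulls back to the sum of the
classes $\kappa_i$ of the factors.

Let $\KK=\QQ[\kappa_1,\kappa_2,\ldots]$ be the ring of polynomials in formal
symbols $\kappa_i$, and let $\Lambda=\QQ[s_1,s_2,\ldots]$. Both $\kappa_i$
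and $s_i$ have degree $i$. We write $[F]_d$ for the part of $F$ of degree
$d$, and $\widehat\Lambda$ for the completion of $\Lambda$ by degree. The
ring $\KK$ acts on $\Lambda$ by $\kappa_i\mapsto\partial/\partial s_i$, and
\begin{equation*}
 \pair{P}{F}=\bigl(P(\partial)F\bigr)(0)
\end{equation*}
is a perfect pairing in each degree. It extends to $F\in\widehat\Lambda$.
Put $s\cdot\kappa=\sum s_i\kappa_i$. For a linear form $\gamma$ on a Chow
ring, and for a sequence of rational numbers
$\sigma=(\sigma_1,\sigma_2,\ldots)$, Taylor's formula gives
\begin{equation}\label{eqn:Taylor}
 \pair{P}{\gamma(e^{s\cdot\kappa})}=\gamma(P),\qquad
 \pair{[e^{\sigma\cdot\kappa}]_d}{F}=[F]_d(\sigma).
\end{equation}

\subsection{Kappa classes as a shift of variables}

Define $h_i\in\Lambda$ by
\begin{equation*}
 h(z)=\sum_{i\ge0}h_iz^i=\exp\Bigl(-\sum_{i\ge1}s_iz^i\Bigr).
\end{equation*}
Then $h_1,h_2,\ldots$ freely generate $\Lambda$, and
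$\partial h_i/\partial s_k=-h_{i-k}$, with $h_i=0$ for $i<0$. Inserting
$e^{s\cdot\kappa}$ in an integral amounts to shifting the descendant
variables:
\begin{equation}\label{eqn:Shift}
 e^{s\cdot\kappa}=\sum_{\ell\ge0}\frac1{\ell!}\,
 \pi_{\ell*}\prod_{j=1}^{\ell}\psi_{n+j}\bigl(1-h(\psi_{n+j})\bigr),
\end{equation}
where $\pi_\ell:\Mbar_{g,n+\ell}\to\Mbar_{g,n}$ is the forgetful map. See
\cite{AC,KMZ,MZ}, and also \cite[Theorem 1.2]{MS} for the case of $\kappa_1$.

Let $(\nu)_i=\nu(\nu+1)\cdots(\nu+i-1)$. For rational $\nu>0$ set
\begin{equation*}
 \varphi_\nu(u)=\sum_{i\ge0}\frac{h_iu^i}{(\nu)_i},\qquad
 \varphi_\nu=\varphi_\nu(1)\in\widehat\Lambda .
\end{equation*}
We define $a_j,b_j\in\Lambda$ by inverting two series:
\begin{align}
 x&=u\,\varphi_2(u)&&\Longleftrightarrow& u&=\sum_{j\ge1}a_jx^j,
 \label{eqn:SeriesA}\\
 x&=u^{1/2}\varphi_{3/2}(u)&&\Longleftrightarrow& u&=\sum_{j\ge1}b_jx^{2j}.
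 \label{eqn:SeriesB}
\end{align}
By Lagrange inversion,
\begin{equation}\label{eqn:Lagrange}
 a_j=\frac1j\bigl[\varphi_2^{-j}\bigr]_{j-1},\qquad
 b_j=\frac1j\bigl[\varphi_{3/2}^{-2j}\bigr]_{j-1}.
\end{equation}
Thus $a_1=b_1=1$, and for $j\ge2$ both $a_j$ and $b_j$ are homogeneous of
degree $j-1$ and contain $h_{j-1}$ with a nonzero coefficient. Each of the
sequences $(a_j)_{j\ge2}$ and $(b_j)_{j\ge2}$ therefore freely generates
$\Lambda$.

\subsection{Hodge integrals}

We use two evaluations. In each of them the exponents add up to the value
required by the dimension. The $\lambda_g$ formula \cite{FP} is
\begin{equation*}
 \int_{\Mbar_{g,n}}\lambda_g\prod_{i=1}^n\psi_i^{k_i}
 =c_g\,\frac{(2g-3+n)!}{\prod k_i!},\qquad k_i\ge0,
\end{equation*}
where $c_g\neq0$ and $c_0=1$. Faber's intersection number formula
\cite{F1,GP,LX} is
\begin{equation*}
 \int_{\Mbar_{g,n}}\lambda_g\lambda_{g-1}\prod_{i=1}^n\psi_i^{k_i}
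 =c'_g\,\frac{(2g-3+n)!}{\prod(2k_i-1)!!},\qquad g\ge2,\quad k_i\ge1,
\end{equation*}
where $c'_g\ne0$. We substitute \eqref{eqn:Shift} and sum over $\ell$ by
means of
\begin{equation*}
 \sum_{\ell\ge0}\frac{(\chi-1+\ell)!}{\ell!}(-y)^\ell
 =(\chi-1)!\,(1+y)^{-\chi},\qquad \chi=2g-2+n.
\end{equation*}
Since $(i+1)!=(2)_i$ and $(2i+1)!!=2^i(3/2)_i$, comparison with
\eqref{eqn:Lagrange} yields
\begin{align}
 \int_{\Mbar_{g,n}}e^{s\cdot\kappa}\lambda_g&=c_g\,\chi!\;a_\chi,
 \label{eqn:IntegralA}\\
 \int_{\Mbar_g}e^{s\cdot\kappa}\lambda_g\lambda_{g-1}
 &=c'_g\,2^{1-g}(2g-2)!\;b_{g-1}.\label{eqn:IntegralB}
\end{align}
In genus zero, \eqref{eqn:IntegralA} is the inversion formula of \cite{KMZ}.

Now let $\Gamma$ be a stable tree of genus $g$ with $n$ legs, and put
$\chi_v=2g_v-2+n_v$ at a vertex of genus $g_v$ and valence $n_v$. On the
corresponding stratum $\lambda_g$ splits as $\prod\lambda_{g_v}$. Hence the
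integral of $e^{s\cdot\kappa}\lambda_g$ over the stratum is a nonzero multiple
of $\prod a_{\chi_v}$. The class $\lambda_g$ annihilates all cycles supported
in the complement of $\Mc_{g,n}$. By \eqref{eqn:Taylor} we conclude that
\begin{equation}\label{eqn:Strata}
 P=0\text{ on }\Mc_{g,n}\quad\Longrightarrow\quad
 \Bigl\langle P,\,\prod_{v\in\Gamma}a_{\chi_v}\Bigr\rangle=0.
\end{equation}

\subsection{A polynomial form of the relations}

The following is the part of \cite{P} that we need.

\begin{theorem}[Pandharipande \cite{P}]\label{thm:P}
Let $n\ge0$ and $\chi=2g-2+n>0$. A kappa polynomial that vanishes on
$\Mbar_{0,\chi+2}$ also vanishes on $\Mc_{g,n}$. The dimension of
$\kappa^d(\Mbar_{0,\chi+2})$ is the number of partitions of $d$ into at most
$\chi-d$ parts, that is, $p(\chi,\chi-d)$.
\end{theorem}

Let $\UU=\QQ[U_1,U_2,\ldots]$. Give $U_j$ weight $j$, and let $\UU_\chi$ be
the subspace of weight $\chi$. We define two ring homomorphisms
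$\alpha,\beta:\UU\to\Lambda$ by
\begin{equation*}
 \alpha(U_j)=a_j,\qquad \beta(U_{2j})=b_j,\qquad \beta(U_{2j-1})=0.
\end{equation*}
A monomial of given weight is determined by its factors other than $U_1$, so
$\alpha$ is injective on each $\UU_\chi$. It sends a monomial of weight
$\chi$ with $\chi-d$ factors to an element of degree $d$. Similarly, the
kernel of $\beta$ on $\UU_\chi$ is the subspace $\OO_\chi$ spanned by the
monomials that contain a variable of odd index.

Every partition of $\chi$ is the list of numbers $\chi_v$ of a chain of
rational curves in $\Mbar_{0,\chi+2}$. By \eqref{eqn:Strata}, the kappa
relations of $\Mbar_{0,\chi+2}$ lie in the orthogonal complement
$\alpha(\UU_\chi)^\perp\subset\KK$. In degree $d$ both spaces have
codimension $p(\chi,\chi-d)$, so they are equal. Theorem~\ref{thm:P} thus
takes the following form.

\begin{proposition}\label{prop:Polynomial}
The ideal of kappa relations of $\Mbar_{0,\chi+2}$ is
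$\alpha(\UU_\chi)^\perp$. Its elements vanish on $\Mc_{g,n}$ whenever
$2g-2+n=\chi$.
\end{proposition}

\section{From Smooth Curves to Curves of Compact Type}\label{sect:Structure}

In this section we prove Theorem~\ref{thm:IntroStructure}. From now on
\begin{equation*}
 m=g-1\ge1,\qquad Q=Q_m.
\end{equation*}

We first show that the two series \eqref{eqn:SeriesA} and \eqref{eqn:SeriesB}
obey the same differential equations. Let $\mathcal I$ denote termwise
integration in $u$ from $0$. In both cases, the rule
$\partial h_i/\partial s_k=-h_{i-k}$ says that
$\partial x/\partial s_k=-\mathcal I^kx$ at fixed $u$. In terms of the inverse
series $u(x)$ we have
\begin{equation*}
 \mathcal I^kx=\frac1{k!}\int_0^x\bigl(u(x)-u(\xi)\bigr)^k\,d\xi.
\end{equation*}
Indeed, this holds for $k=0$. For $k\ge1$ both sides vanish at $x=0$, and
their $x$-derivatives are $u'(x)$ times the corresponding expressions for
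$k-1$. By implicit differentiation, at fixed $x$,
\begin{equation}\label{eqn:Flow}
 \frac{\partial u}{\partial s_k}
 =\frac{u'(x)}{k!}\int_0^x\bigl(u(x)-u(\xi)\bigr)^k\,d\xi .
\end{equation}
The right side is polynomial in the coefficients of $u(x)$. We may therefore
put $U(x)=\sum U_jx^j$ and define derivations $D_k$ of $\UU$ by
\begin{equation*}
 \sum_{j\ge1}(D_kU_j)\,x^j
 =\frac{U'(x)}{k!}\int_0^x\bigl(U(x)-U(\xi)\bigr)^k\,d\xi .
\end{equation*}
They preserve weights, and \eqref{eqn:Flow} becomes
\begin{equation}\label{eqn:Intertwine}
 \alpha\circ D_k=\frac{\partial}{\partial s_k}\circ\alpha,\qquad
 \beta\circ D_k=\frac{\partial}{\partial s_k}\circ\beta.
\end{equation}
Since $\alpha$ is injective on each weight space, the $D_k$ commute. Thus
$P(D)$ is defined for every $P\in\KK$.

\begin{proposition}\label{prop:Q}
The class $Q_d$ vanishes on $\Mc_{g',n}$ if $2d>2g'-2+n$. Furthermore, for
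all $P\in\KK$ and $F\in\UU_{2m}$,
\begin{equation}\label{eqn:Key}
 \pair{PQ}{\alpha F}=\pair{P}{\beta F}.
\end{equation}
\end{proposition}

\begin{proof}
At the point $s=q$ of \eqref{eqn:Q}, the series \eqref{eqn:SeriesA} is the
Catalan series
\begin{equation*}
 x=\sum_{i\ge0}(-1)^i\frac{(2i)!}{i!\,(i+1)!}u^{i+1},
\end{equation*}
whose inverse is $u=x+x^2$. Hence $a_2(q)=1$ and $a_j(q)=0$ for $j\ge3$. Let
$F$ be a monomial of weight $\chi$. By \eqref{eqn:Taylor}, the number
$\pair{Q_d}{\alpha F}$ is $1$ if $F=U_1^{\chi-2d}U_2^d$, and is $0$
otherwise. If $2d>\chi$ there is no such monomial, and
Proposition~\ref{prop:Polynomial} gives the first assertion.

For $F\in\UU_{2m}$ the same calculation shows that $\pair{Q}{\alpha F}$ is
the coefficient of $U_2^m$ in $F$. This coefficient is also $(\beta F)(0)$,
because $b_1=1$ and $b_j(0)=0$ for $j\ge2$. Applying this to $P(D)F$ and
using \eqref{eqn:Intertwine}, we find
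\begin{equation*}
 \pair{PQ}{\alpha F}=\pair{Q}{\alpha(P(D)F)}
 =\bigl(\beta(P(D)F)\bigr)(0)=\pair{P}{\beta F}. \qedhere
\end{equation*}
\end{proof}

The complement of $\M_g$ in $\Mc_g$ is the union of the images of the finite
maps
\begin{equation*}
 \xi_k:\Mc_{k,1}\times\Mc_{g-k,1}\longrightarrow\Mc_g,\qquad 1\le k\le g-1.
\end{equation*}
Because the kappa classes are additive under gluing,
\begin{equation*}
 \xi_k^*Q=\sum_{i+j=g-1}Q_i\otimes Q_j.
\end{equation*}
By Proposition~\ref{prop:Q}, a nonzero term must have $i\le k-1$ and
$j\le g-k-1$. This is incompatible with $i+j=g-1$, so $\xi_k^*Q=0$. The
projection formula now shows that $Q$ annihilates every cycle supported on the
boundary. Two extensions of a class on $\M_g$ differ by such a cycle. This
proves part (1) of Theorem~\ref{thm:IntroStructure}. The image of $\mu$ is
the ideal of $\kappa^*(\Mc_g)$ generated by $Q$.

To obtain part (2), we must know which monomials are detected by boundary
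strata. The answer is the combinatorial fact underlying the Housing Theorem
of \cite{JP}.

\begin{lemma}\label{lem:Trees}
A partition of $2g-2$ with at least one odd part is the list of numbers
$\chi_v$ of a stable tree of genus $g$ without legs.
\end{lemma}

\begin{proof}
The number of odd parts is $2t$ for some $t\ge1$. Take a tree with $t+1$
leaves and $t-1$ trivalent vertices, and label its vertices by the odd parts.
Insert the even parts as bivalent vertices along an edge. At each vertex
$g_v=(\chi_v+2-n_v)/2$ is a nonnegative integer. The tree is stable since
$\chi_v>0$, and $\sum\chi_v=2\sum g_v-2$ shows that its genus is $g$.
\end{proof}

Let $I_g\subset\KK$ be the ideal of relations on $\Mc_g$, and let
$I^0=\alpha(\UU_{2m})^\perp$ be the ideal of relations on $\Mbar_{0,2g}$.
Proposition~\ref{prop:Polynomial}, Lemma~\ref{lem:Trees} and
\eqref{eqn:Strata} give
\begin{equation}\label{eqn:Sandwich}
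 I^0\subset I_g\subset\alpha(\OO_{2m})^\perp.
\end{equation}
We claim that
\begin{equation}\label{eqn:Principal}
 \alpha(\OO_{2m})^\perp=I^0+Q\KK.
\end{equation}
The right side is contained in the left by \eqref{eqn:Key}, since $\beta$
vanishes on $\OO_{2m}$. Conversely, let $P'\in\alpha(\OO_{2m})^\perp$. The
linear form $F\mapsto\pair{P'}{\alpha F}$ descends to $\UU_{2m}/\OO_{2m}$,
which $\beta$ embeds in $\Lambda$ as a finite dimensional subspace. Hence this
form equals $F\mapsto\pair{P}{\beta F}$ for some $P\in\KK$. Then
$P'-PQ\in I^0$ by \eqref{eqn:Key}, which proves the claim.

It follows from \eqref{eqn:Sandwich} and \eqref{eqn:Principal} that every
element of $I_g$ is congruent modulo $I^0$ to a product $PQ$. Such a product
belongs to $I_g$ exactly when $\mu(P)=0$. This is the stated description of
$\ker\iota_g=I_g/I^0$. The same two formulas give
$I_g+Q\KK=\alpha(\OO_{2m})^\perp$, and hence an exact sequence of graded
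vector spaces
\begin{equation*}
 0\longrightarrow\mu\bigl(R^*(\M_g)\bigr)\longrightarrow\kappa^*(\Mc_g)
 \longrightarrow\alpha(\OO_{2m})^\vee\longrightarrow0.
\end{equation*}
In degree $d$, the last space has a basis indexed by the partitions of $2m$
into $2m-d$ parts that are not all even. There are
$p(2m,2m-d)-p(m,2m-d)$ of them. This proves part (2).

Finally, take $F=U_{2m}$ in \eqref{eqn:Key}. Together with
\eqref{eqn:IntegralA} it gives
\begin{equation}\label{eqn:Socle}
 \int_{\Mbar_g}PQ\lambda_g=c_g\,(2m)!\,\pair{P}{b_m}.
\end{equation}
Comparison with \eqref{eqn:IntegralB} proves the identity of part (3), with
$C_g=2^{g-1}c_g/c'_g$. If $\mu(P)=0$, then $PP'Q$ vanishes on $\Mc_g$ for
every $P'\in\KK$, so $P$ lies in the kernel of \eqref{eqn:FaberPairing}. For
$g\le23$ the polynomials in this kernel form the Faber--Zagier ideal
\cite{F2,PP}. The proof of Theorem~\ref{thm:IntroStructure} is complete.

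\section{Relationship to the Genus Zero Ring}\label{sect:Range}

We now prove Theorem~\ref{thm:IntroRange}. Write $d=m+r$. By
Theorem~\ref{thm:IntroStructure}, the map $\iota_g$ is injective when $r<0$.
For $d>2g-3$ its source is zero. For $d=2g-3$ its source has dimension one,
and its target is nonzero by \eqref{eqn:IntegralA}. We have to show that
$\iota_g$ is injective for $0\le r\le g/3$, and that it is not injective for
$g/3<r\le g-3$.

\subsection{Absence of relations}

Suppose that $P\in\KK$ has degree $r$ and $\mu(P)=0$. By \eqref{eqn:Socle},
we have $\pair{PP'}{b_m}=0$ for all $P'\in\KK$, which means that
$P(\partial)b_m=0$. The injectivity of $\iota_g$ in the first range is
therefore a consequence of the next proposition.

\begin{proposition}\label{prop:Nondegenerate}
If $P\in\KK$ is nonzero and homogeneous of degree $r\le g/3$, then
$P(\partial)b_m\ne0$.
\end{proposition}

We prove it by polynomial interpolation in the index of $\varphi_\nu$. Put
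$c=3/2$ and $\varphi=\varphi_c$. For rational $k\ge-1$, and for a partition
$\tau=(\tau_1,\ldots,\tau_n)$ of size $|\tau|$, let
\begin{equation*}
 w_k=\frac{\varphi_{c+k}}{\varphi}\in\widehat\Lambda,\qquad
 w_\tau=w_{\tau_1}\cdots w_{\tau_n}.
\end{equation*}
Each $w_k$ has constant term $1$, and $w_0=1$. The empty partition is allowed.

A linear form $L$ on $\widehat\Lambda$ has \emph{order at most $r$} if $L(F)$
depends only on the terms of $F$ of degree at most $r$. For a rational number
$t$ and an integer $N$ with $t\ge N\ge0$, we say that $L$ has property
$(t,N)$ if
\begin{equation*}
 L(w_{t-|\tau|}\,w_\tau)=0
 \qquad\text{for all partitions $\tau$ with $|\tau|\le N$.}
\end{equation*}

Let $L\ne0$ have order at most $r$ and property $(t,N)$. Let $e\ge0$ be the
smallest integer such that $L$ vanishes on every monomial in the $h_i$ that
contains some $h_i$ with $i>e$. Clearly $e\le r$. Also $e\ge1$, for otherwise
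$L(w_t)=L(1)\ne0$. By the minimality of $e$, the form
\begin{equation*}
 L'(F)=L(h_eF/\varphi)
\end{equation*}
is nonzero. It has order at most $r-e$. Consider
\begin{equation*}
 W(k)=\frac1\varphi\sum_{i=0}^e(c+k+i)_{e-i}\,h_i ,
\end{equation*}
a polynomial of degree $e$ in $k$. For $k\ge-1$ it agrees with the nonzero
multiple $(c+k)_e\,w_k$ of $w_k$, up to monomials containing some $h_i$ with
$i>e$. At $k=1-e-c$ it equals $h_e/\varphi$. For a partition $\tau$ with
$|\tau|\le N$, put $T=t-|\tau|$ and
\begin{equation*}
 G_\tau(k)=L\bigl(W(k)\,W(T-k)\,w_\tau\bigr).
\end{equation*}
This is a polynomial of degree at most $2e$. For $-1\le k\le T+1$ its value
is a nonzero multiple of $L(w_kw_{T-k}w_\tau)$, and its value at $k=1-e-c$ is
a nonzero multiple of $L'(w_{T+e+1/2}\,w_\tau)$. We obtain the implication
\begin{equation}\label{eqn:Interpolation}
 \begin{gathered}
 L(w_kw_{T-k}w_\tau)=0\ \text{ for $2e+1$ values of $k$ in $[-1,T+1]$}\\
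 \Longrightarrow\quad L'(w_{T+e+1/2}\,w_\tau)=0.
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:Interpolation}
If $t\ge N\ge2r$, then no nonzero linear form of order at most $r$ has
property $(t,N)$.
\end{lemma}

\begin{proof}
Take a counterexample $L$ with $r$ minimal, and define $e$ and $L'$ as above.
Let $|\tau|\le N-2e$. Property $(t,N)$, applied to $\tau$ and to the
partitions obtained by adjoining one part of size at most $2e$, gives the
hypothesis of \eqref{eqn:Interpolation} for $k=0,1,\ldots,2e$. Hence $L'$ has
property $(t+e+\frac12,\,N-2e)$. Since $e\ge1$ and $N-2e\ge2(r-e)$, this
contradicts the minimality of $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Nondegenerate}]
Suppose that $P(\partial)b_m=0$, and put
\begin{equation*}
 N=m-1-r,\qquad L(F)=\pair{P}{\varphi^{-2m}F}.
\end{equation*}
The form $L$ is nonzero and has order at most $r$. The assumption $3r\le m+1$
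gives $N\ge0$ and $N\ge2r-2$.

Introduce a second set of variables $s'$, with corresponding elements $h'_k$.
Our supposition says that $\pair{P}{b_m(s+s')}=0$, where the pairing is taken
in the variables $s$. Adding $s'$ to $s$ multiplies $h(z)$ by $\sum h'_kz^k$.
Since $(c)_{k+i}=(c)_k(c+k)_i$, we have
\begin{equation*}
 \varphi(s+s')=\varphi\cdot\Bigl(1+\sum_{k\ge1}\frac{h'_k}{(c)_k}\,w_k\Bigr).
\end{equation*}
Let $|\tau|=N$. By \eqref{eqn:Lagrange}, the coefficient of
$\prod h'_{\tau_j}$ in $b_m(s+s')$ is a nonzero multiple of
$[\varphi^{-2m}w_\tau]_r$. Therefore
\begin{equation}\label{eqn:Zeros}
 L(w_\tau)=0\qquad\text{for }|\tau|=N.
\end{equation}
In particular $L$ has property $(N,N)$.

Two further interpolation points come from integration by parts. For integers
$k\ge-1$ let
\begin{equation*}
 y_k(u)=\sum_{i\ge0}\frac{h_i\,u^{i+k+1/2}}{\Gamma(c+k+i)}
 =\frac{u^{k+1/2}}{\Gamma(c+k)}\,\varphi_{c+k}(u),
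\end{equation*}
so that $dy_k/du=y_{k-1}$ for $k\ge0$. If $k_1+\cdots+k_n=N$, then
\begin{equation*}
 \Res_{u=0}\;y_0^{-2m-n}\,y_{k_1}\cdots y_{k_n}\,du
\end{equation*}
is a nonzero multiple of $[\varphi^{-2m}w_{k_1}\cdots w_{k_n}]_r$. Now let
$\tau$ be a partition of $N+1$ with $n$ parts. The derivative of the Laurent
series $y_0^{-2m-n}y_{\tau_1}\cdots y_{\tau_n}$ has residue zero. Thus
$(2m+n)L(w_{-1}w_\tau)$ is a linear combination of the numbers
$L(w_{\tau'})$, where $\tau'$ is obtained by lowering one part of $\tau$ by
one. By \eqref{eqn:Zeros},
\begin{equation}\label{eqn:MoreZeros}
 L(w_{-1}w_\tau)=0\qquad\text{for }|\tau|=N+1.
\end{equation}

Define $e\ge1$ and $L'$ as before, with $t=N$. Let $|\tau|\le N-2e+2$, so that
$T=N-|\tau|\ge2e-2$. By \eqref{eqn:Zeros} and \eqref{eqn:MoreZeros}, the
number $L(w_kw_{T-k}w_\tau)$ vanishes for $k=-1,0,\ldots,T+1$. These are at
least $2e+1$ values. According to \eqref{eqn:Interpolation}, the nonzero form
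$L'$ has property $(N+e+\frac12,\,N-2e+2)$. But its order is at most $r-e$,
and $N-2e+2\ge2(r-e)$. This contradicts Lemma~\ref{lem:Interpolation}.
\end{proof}

\subsection{Existence of relations}

Let $g/3<r\le g-3$. If $P\in\KK$ has degree $r$ and vanishes on $\M_g$, then
$PQ$ vanishes on $\Mc_g$. By \eqref{eqn:Key}, the class $PQ$ is nonzero on
$\Mbar_{0,2g}$ as soon as $P$ pairs nontrivially with $\beta(\UU_{2m})$.
Since $b_1=1$, the degree $r$ part of this space is spanned by the monomials
of degree $r$ in $b_2,b_3,\ldots$ with at most $m-r$ factors. Note that
$m-r\ge2$. It remains to find a relation $P$ on $\M_g$ that pairs nontrivially
with one of these monomials.

Define a rational point $\sigma$ and polynomials $Z_r\in\KK$ by
\begin{equation*}
 h_i(\sigma)=\frac{(6i)!}{432^i\,(3i)!\,(2i)!}
 =\frac{(1/6)_i\,(5/6)_i}{i!},\qquad Z_r=[e^{\sigma\cdot\kappa}]_r .
\end{equation*}
The simplest Faber--Zagier relations \cite{PP} state that
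\begin{equation}\label{eqn:FZ}
 Z_r=0\ \text{ in }R^r(\M_g)\qquad
 \text{if $3r\ge g+1$ and $r\equiv g+1\pmod2$.}
\end{equation}
At $s=\sigma$ the series \eqref{eqn:SeriesB} is
$x=u^{1/2}\,{}_2F_1(\frac16,\frac56;\frac32;u)$. The classical identity
\begin{equation*}
 {}_2F_1\bigl(\nu,1-\nu;\tfrac32;\sin^2\eta\bigr)
 =\frac{\sin\bigl((2\nu-1)\eta\bigr)}{(2\nu-1)\sin\eta},
\end{equation*}
with $\nu=5/6$ and $\eta=3\theta/2$, gives $x=\frac32\sin\theta$ and
$u=\frac12(1-\cos3\theta)$. In terms of $Y=\sin^2\theta=4x^2/9$,
\begin{equation*}
 u=\tfrac12\Bigl(1-(1-4Y)\sqrt{1-Y}\Bigr).
\end{equation*}
Write $\sqrt{1-Y}=1-\sum_{j\ge1}\epsilon_jY^j$. The $\epsilon_j$ are positive
and decreasing. For $j\ge2$ the coefficient of $Y^j$ in $u$ is
$\frac12(\epsilon_j-4\epsilon_{j-1})<0$, so
\begin{equation}\label{eqn:Values}
 b_j(\sigma)\ne0\qquad\text{for all }j.
\end{equation}
Next, \eqref{eqn:Flow} gives at $s=\sigma$
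\begin{equation*}
 \frac{\partial u}{\partial s_1}=\frac{du}{dx}\int_0^ux\,du
 =\frac{\sin3\theta}{\cos\theta}\cdot\frac94\sin^3\theta\cos\theta
 =\frac94\,Y^2(3-4Y).
\end{equation*}
Hence
\begin{equation}\label{eqn:Derivatives}
 \frac{\partial b_2}{\partial s_1}(\sigma)=\frac43,\qquad
 \frac{\partial b_j}{\partial s_1}(\sigma)=0\quad\text{for }j\ge4.
\end{equation}

There are three cases to consider.
\begin{enumerate}
\item Suppose that $r\equiv g+1\pmod2$. Then $P=Z_r$ is a relation by
\eqref{eqn:FZ}, and $\pair{P}{b_{r+1}}=b_{r+1}(\sigma)\ne0$ by
\eqref{eqn:Taylor} and \eqref{eqn:Values}.

\item Suppose that $r\equiv g\pmod2$ and $3r\ge g+4$. Then
$P=\kappa_1Z_{r-1}$ is a relation. Parity forces $g\ge r+4$, so $r\ge4$. By
\eqref{eqn:Values} and \eqref{eqn:Derivatives},
\begin{equation*}
 \pair{P}{b_2b_r}=\frac{\partial(b_2b_r)}{\partial s_1}(\sigma)
 =\frac43\,b_r(\sigma)\ne0.
\end{equation*}

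\item The only remaining possibility is $3r=g+2$. Then $r\le g-3$ implies
$g\ge7$, and so $r\le m-r$. The bound on the number of factors is now vacuous,
and $\beta(\UU_{2m})$ contains every element of $\Lambda$ of degree $r$. Any
nonzero relation $P$ of degree $r$ will do. One exists by Ionel's theorem
\cite{I} that $\kappa_1,\ldots,\kappa_{\lfloor g/3\rfloor}$ generate
$R^*(\M_g)$.
\end{enumerate}

In each case $PQ$ is a nonzero element of the kernel of $\iota_g$ in degree
$m+r$. Since $g/3<r\le g-3$ is equivalent to
$g+\lfloor g/3\rfloor\le m+r\le2g-4$, this completes the proof of
Theorem~\ref{thm:IntroRange}.

\end{document}
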